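# Heisenberg-limited measurement of quantum scrambling in Rydberg atoms without time reversal

Claude

*Autonomous unpublished manuscript*

## Abstract

The interferometric measurement of an out-of-time-ordered correlator (OTOC) requires evolution backward in time. For an unknown real Hamiltonian in dimension $d$, such as the Rydberg Ising model, a backward step can be simulated by $d-1$ forward steps, so precision $\varepsilon$ costs $O(d/\varepsilon)$ evolutions. Here we show that this overhead can be made additive. We run the interferometer on $d$ antisymmetrized copies of the system, where a particle–hole transformation reverses all copies at once. The infinite-temperature OTOC of order $m$ is then measured with

$$O\!\left(\frac m\varepsilon+\frac{m\,d\ln d}{\ln(e+\varepsilon d\ln d)}\right)$$

forward evolutions. We prove that this is optimal among all forward-only protocols for black-box real Hamiltonians when $\varepsilon\le c/\sqrt d$, with $c$ an absolute constant. At $\varepsilon=1/d$ and fixed order, the cost falls from $O(d^2)$ to $\Theta(d\ln d/\ln\ln d)$. We also give a single-copy protocol for product and entangled initial states.

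## 1 Introduction

A chaotic many-body system hides a local perturbation in correlations among all its constituents. This process, called scrambling, connects thermalization with the physics of black holes [1–3]. For $N$ spins, with $d=2^N$, it is diagnosed by the correlators

$$F_m(\rho)=\operatorname{tr}(\rho X),\qquad X=\big(W_t^\dagger V^\dagger W_tV\big)^m. \tag{1}$$

Here $V$ and $W$ are known unitaries, $W_t=U^\dagger WU$ and $U=e^{-iHt}$. The case $m=1$ is the usual OTOC, and $m=2$ has also been measured [4].

Swingle *et al.* proposed an interferometer for $F_1$ [5]. Aggarwal *et al.* turned it into a quantum circuit and ran it for two Rydberg atoms simulated on an IBM processor [6]. That circuit contains $U^\dagger$, and its shot noise makes precision $\varepsilon$ cost of order $1/\varepsilon^2$ runs.

A natural or incompletely characterized system supplies only $U$. Sign inversion can be engineered in suitable models [7], or replaced by a chiral symmetry [8]. Otherwise one can use randomized measurements [9–11] or forward-time responses [12,13]. Cotler *et al.* proved that forward-only protocols without ancillas need $\Omega(d^{1/4})$ evolutions in the worst case [14].

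The backward step can also be simulated. A general unitary takes $\Theta(d^2)$ uses to invert [15,16]. If $H$ is real, then $U^\dagger=\overline U$, and the conjugation circuit of Miyazaki *et al.* needs only $d-1$ uses [17]. With amplitude estimation [18], this measures $F_m$ at cost $O(md/\varepsilon)$, the cheapest Heisenberg-scaling route we know in the literature. For the related problem of inverse-free amplitude estimation, Chen obtained $O(\min\{d^{3/2}/\varepsilon,1/\varepsilon^2\})$ [19], and Tang and Wright proved $\Omega(\min\{d,1/\varepsilon^2\})$ [20].

In these Heisenberg-scaling bounds a power of $d$ multiplies $1/\varepsilon$. In this work we remove that factor for the infinite-temperature OTOC and determine the cost that remains.

## 2 Results

**Model:** The Rydberg Ising Hamiltonian

$$H=\sum_i\Omega_i\sigma^x_i-\sum_i\Delta_in_i+\sum_{i<j}V_{ij}n_in_j \tag{2}$$

is real in the basis of ground and Rydberg states, for any geometry and interaction range. This is the only property of $H$ that we use.

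A *forward-only protocol* may apply the black box $U$ to any $N$-qubit register. It may also perform any operation independent of $U$, including adaptive measurements and operations on an unlimited quantum memory. Its cost is its maximum number of uses of $U$. It *estimates* $F_m$ to precision $\varepsilon$ if, for every real $H$, its output is within $\varepsilon$ of $F_m$ with probability at least $2/3$.

**Antisymmetric Interferometric Protocol:** Take $d$ copies of the system and attach one ancilla qubit to each. Prepare the Slater determinant

$$|S\rangle=\frac1{\sqrt{d!}}\sum_{\pi\in S_d}\operatorname{sgn}(\pi)\,|0,\pi(1)\rangle\otimes\cdots\otimes|0,\pi(d)\rangle, \tag{3}$$

where the first label refers to the ancilla. This state describes $d$ fermions in $2d$ modes, and it has two useful properties.

First, the modes are half filled. A fixed gate $C$ exchanges particles and holes without changing their number. Placing one forward evolution of each copy between $C^\dagger$ and $C$ evolves all $d$ copies backward.

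Second, if a circuit $Y$ acts on every copy, the return amplitude is

$$\langle S|Y^{\otimes d}|S\rangle=\det\langle0|Y|0\rangle. \tag{4}$$

We build a circuit $Y_\lambda$ whose block $\langle0|Y_\lambda|0\rangle$ approximates $e^{i\lambda(X+X^\dagger)/2}$, up to a fixed power of $X$. Its determinant is then close to $e^{i\lambda d\operatorname{Re}F_m(I/d)}$. The OTOC thus appears as a phase amplified by $d$.

The protocol has three steps.

1. Prepare $|S\rangle$ and a control register in the uniform superposition of $j=0,\dots,M-1$, with $M=\lceil60/\varepsilon\rceil$.
2. Conditioned on $j$, apply $Y_{j/d}$ to every copy, using $C$ for the backward steps. Only ancilla rotations depend on $j$, so $U$ is never controlled.
3. Measure the control register in the Fourier basis.

A second run with $X$ replaced by $-iX$ gives the imaginary part.

The ingredients have precedents. The particle–hole identity underlies ref. [17], and related dualities are used in refs. [19,21]. Determinants are read from an antisymmetric state in ref. [22]. The circuit $Y_\lambda$ comes from quantum signal processing [23,24], which has been used to parallelize amplitude estimation when inverses are available [25]. Our contributions are their combination at half filling and the matching lower bound.

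**Optimal Cost:** Define

$$T_*=\frac m\varepsilon+\frac{m\,d\ln d}{\ln(e+\varepsilon d\ln d)}. \tag{5}$$

All constants implied below are absolute.

**Theorem 1.** *Let $N,m\ge1$ and $0<\varepsilon\le1$.*

*(a) For any unitaries $V,W$, the protocol above estimates $F_m(I/d)$ to precision $\varepsilon$ at cost $O(T_*)$.*

*(b) There is a constant $c>0$ such that, if $\varepsilon\le c/\sqrt d$ and $V=W=\sigma_1^x$, every forward-only protocol estimating $F_m(I/d)$ to precision $\varepsilon$ has cost $\Omega(T_*)$. The same lower bound holds for the initial state $|+\rangle^{\otimes N}$.*

Table 1 compares the costs. The scale $\varepsilon\sim1/d$ is of particular interest because it is the typical size of the correlator for a random, fully scrambling evolution.

| Precision $\varepsilon$ | Conjugation with amplitude estimation [17,18] | Optimal cost (Theorem 1) |
|---|---|---|
| $c/\sqrt d$ | $O(d^{3/2})$ | $\Theta(d)$ |
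| $d^{-3/4}$ | $O(d^{7/4})$ | $\Theta(d)$ |
| $1/d$ | $O(d^2)$ | $\Theta(d\ln d/\ln\ln d)$ |
| $\le1/(d\ln d)$ | $O(d/\varepsilon)$ | $\Theta(1/\varepsilon)$ |

**Table 1.** Forward evolutions for the infinite-temperature OTOC. For order $m$, multiply every entry by $m$.

**Product and Entangled Initial States:** Ref. [6] considers pure initial states. For these we obtain an additive overhead by a different method, which needs no quantum memory.

**Theorem 2.** *For any known pure state $\psi$, any unitaries $V,W$ and $0<\varepsilon\le1$, the correlator $F_m(|\psi\rangle\langle\psi|)$ can be estimated to precision $\varepsilon$ at cost $O(m^2(d+\varepsilon^{-2}))$. Each run uses one copy of the system, at most one ancilla qubit and one forward evolution.*

For fixed $m$, this improves on $O(d/\varepsilon)$ throughout $1/d\ll\varepsilon\ll1$. By Theorem 1(b), it is optimal at $\varepsilon=c/\sqrt d$.

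## 3 Discussion

With access to $U^\dagger$, the optimal cost is $\Theta(m/\varepsilon)$, by amplitude estimation and Eq. (16) below. Theorem 1 therefore shows that, for $\varepsilon\le1/(d\ln d)$, time reversal saves only a constant factor in the number of evolutions. The $d$ copies also evolve simultaneously. At $\varepsilon=1/d$, the circuit has only $O(m\ln d/\ln\ln d)$ consecutive layers of evolution.

The results have three limitations.

- We count evolutions and assume ideal control. The main protocol uses $d(N+1)+O(\log(2/\varepsilon))$ qubits, which is exponential in $N$. For two atoms, this is twelve qubits and the control register.
- The lower bound concerns protocols that work for every real Hamiltonian. Its hard instances have many-body diagonal interactions. It does not exclude cheaper protocols that exploit the two-body form of Eq. (2).
- For $\varepsilon\gg d^{-1/2}$, our upper bound is $O(md)$, and we have not proved it optimal.

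## 4 Outlook

For a complex Hamiltonian one can run the complex conjugate of the interferometer, which uses $\overline U$ and $U^{\mathsf T}$. Recent $O(d\log d)$ transposition circuits [26] then give cost $O(md\log d/\varepsilon)$. It would be interesting to know whether an additive overhead is possible in that case. We also leave open the optimal high-precision cost for pure states, and how far the number of simultaneous copies can be reduced.

## 5 Methods

Throughout, write

$$\kappa(\tau)=\tau+\frac{\ln d}{\ln(e+\tau^{-1}\ln d)},$$

so that $T_*=md\,\kappa(1/(\varepsilon d))$.

### Time reversal at half filling

Let $\mathcal A$ be the antisymmetric subspace of $(\mathbb C^{2d})^{\otimes d}$. For a unitary $G$ on $\mathbb C^{2d}$, let $\Gamma(G)$ be the restriction of $G^{\otimes d}$ to $\mathcal A$.

**Lemma 1** (cf. ref. [17]). *There is a fixed unitary $C$ on $\mathcal A$ such that $C\,\Gamma(G)\,C^\dagger=\det(G)\,\Gamma(\overline G)$ for every unitary $G$.*

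*Proof.* The Slater determinants $e_\alpha$, indexed by $d$-element subsets of the modes, form an orthonormal basis of $\mathcal A$. Define $C$ by

$$e_\alpha\wedge e_{\alpha'}=C_{\alpha\alpha'}\,e_1\wedge\cdots\wedge e_{2d}.$$

This is a signed permutation matrix that sends each subset to its complement. Applying $G$ to all $2d$ factors gives $\Gamma(G)^{\mathsf T}C\,\Gamma(G)=\det(G)\,C$. Unitarity gives $(\Gamma(G)^{\mathsf T})^{-1}=\Gamma(\overline G)$, and the claim follows. ∎

For real $H$ and $G=I_2\otimes U$, we have $\overline G=I_2\otimes U^\dagger$. Thus $d$ forward evolutions implement $\Gamma(I_2\otimes U^\dagger)$ up to an overall phase.

### Quantum circuit for Theorem 1(a)

Set $\lambda_*=60/(\varepsilon d)$ and $K=\lceil40\kappa(\lambda_*)\rceil$. We use the standard truncated Jacobi–Anger expansion [23].

**Lemma 2.** *For $0\le\lambda\le\lambda_*$, there is a Laurent polynomial $p_\lambda$ of degree at most $K$ such that, for all real $\theta$,*

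$$|p_\lambda(e^{i\theta})|\le1,\qquad |p_\lambda(e^{i\theta})-e^{i\lambda\cos\theta}|\le4d^{-20}.$$

*Proof.* The $k$th Fourier coefficient of $e^{i\lambda\cos\theta}$ is a Bessel function up to a phase. Its modulus is at most $(\lambda/2)^{|k|}/|k|!$. With $r=e\lambda_*/(2K)\le1/2$, the terms with $|k|>K$ sum in modulus to at most $2\sum_{k>K}r^k\le2r^K$.

Put $y=\lambda_*^{-1}\ln d$. The inequality $\ln u\le\sqrt u$ gives

$$1+\frac{y}{\ln(e+y)}\ge1+\sqrt{e+y}-\sqrt e\ge\tfrac12\sqrt{e+y}.$$

Hence $r\le(e+y)^{-1/2}$. Since $K\ge40\ln d/\ln(e+y)$, we obtain $r^K\le d^{-20}$. Dividing the truncated series by $1+2d^{-20}$ proves both bounds. ∎

Let $A=|0\rangle\langle0|\otimes X+|1\rangle\langle1|\otimes I$. To implement $A$, control the factors $V,V^\dagger,W,W^\dagger$ in Eq. (1) on the ancilla state $|0\rangle$. Leave the $4m$ evolutions uncontrolled, since they cancel when the ancilla is $|1\rangle$.

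We use the following theorem of Motlagh and Wiebe [24]. If a polynomial $f$ has degree at most $L$ and $|f|\le1$ on the unit circle, there are single-qubit unitaries $R_0,\dots,R_L$, independent of $X$, such that

$$\langle0|R_LAR_{L-1}\cdots AR_0|0\rangle=f(X).$$

Apply this with $f(z)=z^Kp_\lambda(z)$ and $L=2K$, and call the resulting circuit $Y_\lambda$.

Let $e^{i\theta_1},\dots,e^{i\theta_d}$ be the eigenvalues of $X$, and write $F=F_m(I/d)$. Eq. (1) gives $\det X=1$. By Eq. (4),

$$\langle S|\Gamma(Y_\lambda)|S\rangle=\prod_{l=1}^dp_\lambda(e^{i\theta_l}).$$

Since $\sum_l\cos\theta_l=d\operatorname{Re}F$, Lemma 2 places this product within $4d^{-19}<10^{-5}$ of $e^{i\lambda d\operatorname{Re}F}$. As $\Gamma(Y_\lambda)$ is unitary,

$$\big\|\Gamma(Y_\lambda)|S\rangle-e^{i\lambda d\operatorname{Re}F}|S\rangle\big\|\le\sqrt{2\times10^{-5}}<\frac1{200}. \tag{6}$$

Every gate preserves $\mathcal A$, so Lemma 1 applies to each backward layer. The phases it introduces do not depend on $j$. Also $j/d\le\lambda_*$ for every $j<M$. Up to an overall phase, the state after step 2 is therefore within $1/200$ of

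$$\frac1{\sqrt M}\sum_{j=0}^{M-1}e^{ij\operatorname{Re}F}|j\rangle\otimes|S\rangle.$$

A Fourier measurement of this state determines the phase to within $12\pi/M<\varepsilon/\sqrt2$ with probability at least $0.9$ (Theorem 11 of ref. [18]). There is no ambiguity modulo $2\pi$, because $|\operatorname{Re}F|\le1$.

Replacing $X$ by $-iX$ replaces $\cos\theta_l$ by $\sin\theta_l$ and adds only a $j$-independent phase. Both runs succeed with probability at least $1-2(0.1+0.01)>2/3$. Together they use $2\cdot2K\cdot4m\cdot d=16mKd$ forward evolutions.

Finally, $\kappa(60\tau)\le60\kappa(\tau)$, and $\kappa(1/(\varepsilon d))$ is bounded below by a positive constant for $\varepsilon\le1$. The cost is thus $O(T_*)$. ∎

### Leakage into negative frequencies

The lower bound uses diagonal unitaries with random phases, as in ref. [20]. A forward-only protocol produces only non-negative powers of the diagonal entries. Accurate knowledge of $F$ would let it multiply its state by an exponential of $F$, which contains negative powers. The next lemma quantifies this conflict.

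Let $z=e^{i\phi}$, and let $P$ be the projector in $L^2$ of the unit circle onto non-negative powers of $z$. For an integer $J\ge1$, let $\Pi$ project onto the powers $0,\dots,2mJ-1$.

**Lemma 3.** *Let $0<\lambda\le J/1000$, $g=e^{i\lambda\cos2m\phi}$ and $\beta=(1000J/\lambda)^{3J-2}$. Every $\psi$ with $P\psi=\psi$ satisfies*

$$\|\Pi\psi\|\le\frac{\|\psi\|}{100}+\beta\,\|(1-P)g\psi\|. \tag{7}$$

*Proof.* The operators $P$, $\Pi$ and $g$ preserve the power of $z$ modulo $2m$. By Minkowski's inequality it suffices to treat each residue class separately. Setting $w=z^{2m}$, we may therefore assume

$$\psi=\sum_{k\ge0}\psi_kw^k,\qquad g=e^{aw}e^{a/w},\qquad a=i\lambda/2,$$

with $\Pi$ retaining the terms $k<J$.

Let $\ell=\|(1-P)g\psi\|$. Multiplication by $e^{-aw}$ preserves the range of $P$ and has norm at most $e^{\lambda/2}$. Hence $\|(1-P)e^{a/w}\psi\|\le e^{\lambda/2}\ell$. For $j\ge1$, the coefficient of $w^{-j}$ in $e^{a/w}\psi$ therefore satisfies

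$$h_j=\sum_{k\ge0}\frac{a^{k+j}}{(k+j)!}\psi_k,\qquad |h_j|\le e^{\lambda/2}\ell. \tag{8}$$

Fix $r<J$ and put $L=2J-1$. We recover $\psi_r$ from $h_1,\dots,h_L$ by interpolation. Define

$$Q(k)=\prod_{\substack{0\le s<L\\s\ne r}}\frac{k-s}{r-s}=\sum_{u=0}^{L-1}q_u\binom{k+L}{u},$$

where, by Newton's formula, $q_u$ is the $u$th forward difference of $Q$ at $-L$. For integers $-L\le k\le-1$,

$$|Q(k)|\le\frac{(2L-1)!/L!}{r!\,(L-1-r)!}=\binom{2L-1}{L}\binom{L-1}{r}\le8^L.$$

Thus $|q_u|\le16^L$. Since $Q(k)=\delta_{kr}$ for $0\le k<L$, substituting Eq. (8) gives

$$\sum_{u=0}^{L-1}\frac{q_u(r+L)!}{u!\,a^{r+L-u}}\,h_{L-u}
=\psi_r+\sum_{k\ge L}Q(k)\,a^{k-r}\frac{(r+L)!}{(k+L)!}\,\psi_k. \tag{9}$$

We have $r+L\le3J-2$ and $(r+L)!/u!\le(3J)^{r+L-u}$. The left side of Eq. (9) therefore has modulus at most

$$L\,16^L(6J/\lambda)^{3J-2}e^{\lambda/2}\ell.$$

For $k\ge L$,

$$|Q(k)|=\binom kr\binom{k-r-1}{L-r-1}\le\binom kr2^{k-r},\qquad
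\frac{k!}{r!}\frac{(r+L)!}{(k+L)!}\le1.$$

The coefficient of $\psi_k$ in the last sum of Eq. (9) is thus at most $\lambda^{k-r}/(k-r)!$ in modulus. Since $k-r\ge J$, that sum is bounded by

$$\|\psi\|\sum_{v\ge J}(e\lambda/J)^v\le2\cdot300^{-J}\|\psi\|.$$

Taking the Euclidean norm over $r<J$ costs a factor $\sqrt J$. Eq. (7) now follows from

$$2\sqrt J\,300^{-J}\le\frac1{100},\qquad
\sqrt J\,L\,16^Le^{\lambda/2}\le128^L\le(1000/6)^{3J-2}.\qquad∎$$

### Proof of Theorem 1(b)

Let $n=d/2$, and choose $z_x=e^{i\phi_x}$, $x=1,\dots,n$, independently and uniformly on the circle. The unitary

$$U=|0\rangle\langle0|\otimes I+|1\rangle\langle1|\otimes\operatorname{diag}(z_1,\dots,z_n)$$

is generated by a real diagonal Hamiltonian. For $V=W=\sigma_1^x$, the matrix $W_tV$ is diagonal with entries $z_x$ and $\bar z_x$. For both initial states in the theorem,

$$F=\frac1n\sum_{x=1}^n\cos2m\phi_x. \tag{10}$$

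Purify a protocol of cost $T$ and defer its measurements. Its final state $\Psi(z_1,\dots,z_n)$ is a vector-valued polynomial of total degree at most $T$. We regard $\Psi$ as a unit vector in the tensor product of $n$ copies of $L^2$ with the workspace. Let $\widehat F$ be the workspace observable giving the real part of the output.

*Accuracy limits the leakage.* Put $\tau=1/(\varepsilon d)$, and take $J\ge1$ and $0<\lambda\le\min\{\tau,J/1000\}$. Then $\lambda n\varepsilon\le1/2$, so

$$\operatorname{Re}\langle e^{i\lambda n\widehat F}\Psi|e^{i\lambda nF}\Psi\rangle
=\mathbb E\cos[\lambda n(F-\widehat F)]\ge\tfrac23\cos\tfrac12-\tfrac13>\tfrac14.$$

The first vector lies in the range of $P^{\otimes n}$, and the second equals $g^{\otimes n}\Psi$. Define $B=P\bar g(1-P)gP$ on the range of $P$, so that $0\le B\le1$. It follows that

$$\frac1{16}\le\|P^{\otimes n}g^{\otimes n}\Psi\|^2=\langle\Psi|(1-B)^{\otimes n}|\Psi\rangle. \tag{11}$$

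*Low degree forces leakage.* Let $E$ be the spectral projector of $B$ onto $[0,\gamma)$, where $\gamma=(100\beta)^{-2}$. Lemma 3 gives $\|E\Pi\|=\|\Pi E\|\le1/50$. With a subscript denoting the coordinate on which an operator acts,

$$\|E_x\Psi\|^2\le2\|(1-\Pi_x)\Psi\|^2+\frac1{1250}.$$

A monomial of degree at most $T$ has at most $T/(2mJ)$ exponents that reach $2mJ$. Hence $Z=\sum_xE_x$ satisfies

$$\langle\Psi|Z|\Psi\rangle\le\frac T{mJ}+\frac n{1250}. \tag{12}$$

The operators $B_x$ commute, so $(1-B)^{\otimes n}\le(1-\gamma)^{n-Z}$. Apply Markov's inequality to the event $Z\ge n/2$. Eqs. (11) and (12) then give

$$\frac1{16}\le\frac{4T}{mJd}+\frac1{625}+e^{-\gamma n/2}.$$

If $d\ge2\times10^5\beta^2$, the last term is at most $e^{-5}$. We have shown that

$$d\ge2\times10^5\beta^2\quad\Longrightarrow\quad T\ge\frac{mJd}{100}. \tag{13}$$

*Choice of parameters.* Suppose first that $d$ exceeds a sufficiently large absolute constant. Take $J=1$ and $\lambda=5\times10^5/\sqrt d$. This choice is admissible when $\varepsilon\le c/\sqrt d$ with $c=2\times10^{-6}$. It gives $\beta=\sqrt d/500$, so

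$$T\ge\frac{md}{100}. \tag{14}$$

Next put $y=\tau^{-1}\ln d$ and $J=\lfloor\ln d/(1000\ln(e+y))\rfloor$. If $J\ge\max\{1,1000\tau\}$, we may take $\lambda=\tau$. Then $1000J/\lambda\le y$, and so $\beta^2\le(e+y)^{6J}\le d^{0.006}$. Eq. (13) gives

$$T=\Omega\!\left(\frac{md\ln d}{\ln(e+y)}\right). \tag{15}$$

Finally, compare two instances in which all $\phi_x$ are equal, with $2m\phi_x=\pi/2$ and $2m\phi_x=\pi/2+4\varepsilon$. Their correlators differ by $\sin4\varepsilon>2\varepsilon$. Their unitaries differ in norm by at most $2\varepsilon/m$, so the final states differ in norm by at most $2T\varepsilon/m$. Successful estimation requires trace distance at least $1/3$. Therefore

$$T\ge\frac m{6\varepsilon}=\frac{md\tau}{6}. \tag{16}$$

This last argument also holds when $U^\dagger$ is available.

If $J\ge\max\{1,1000\tau\}$, Eqs. (15) and (16) give $T=\Omega(T_*)$. Otherwise $\kappa(\tau)=O(1+\tau)$, and Eqs. (14) and (16) give the same conclusion. For bounded $d$, we have $T_*=O(m/\varepsilon)$, and Eq. (16) alone suffices. ∎

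### Proof of Theorem 2

We propagate a classical vector through Eq. (1), using an unbiased classical-shadow estimate [27] for each evolution.

Fix a basis vector $b$. Pure-state tomography with $O(d)$ single-copy measurements [28] yields a unit vector $r$ such that $\eta=\langle Ub|r\rangle$ satisfies $|\eta|\ge1/2$, with probability at least $0.99$. Condition on this event.

Given a known unit vector $x$, one evolution prepares

$$\chi=\frac{|0\rangle\otimes Ub+|1\rangle\otimes Ux}{\sqrt2}.$$

Measure it in a Haar-random basis of dimension $D=2d$. The outcome $v=|0\rangle\otimes v_0+|1\rangle\otimes v_1$ has density $D|\langle v|\chi\rangle|^2$ relative to the uniform measure. Record

$$y=2(D+1)\langle v_0|r\rangle\,v_1.$$

The second Haar moment gives $\mathbb E|v\rangle\langle v|=(I+|\chi\rangle\langle\chi|)/(D+1)$, so $\mathbb Ey=\eta\,Ux$. For every unit vector $u$, the third moment gives

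$$\mathbb E|\langle u|y\rangle|^2=\frac{4(D+1)}{D+2}\Big(1+|\langle\chi|1,u\rangle|^2+|\langle\chi|0,r\rangle|^2\Big)\le8. \tag{17}$$

Because $U^\dagger x=\overline{U\bar x}$, the same experiment with input $\bar x$ estimates $\bar\eta\,U^\dagger x$ after we conjugate the record. Vectors of other lengths are handled by rescaling.

Start from $x_0=\psi$. Apply the known factors of $X$ classically, and replace each of its $4m$ evolutions by an average of $s$ fresh records. For the analysis, divide out the factor $\eta$ or $\bar\eta$ at each step. The rescaled vectors obey

$$x_{j+1}=G_jx_j+\xi_j,$$

where the $G_j$ are unitaries with product $X$. Conditioned on earlier steps, $\xi_j$ has mean zero, and Eq. (17) bounds its covariance by $(32\|x_j\|^2/s)I$.

For $s\ge128md$ and $j\le4m$, it follows that $\mathbb E\|x_j\|^2\le(1+32d/s)^j\le e$. Errors from different steps are uncorrelated, so

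$$\mathbb E\big|\langle\psi|x_{4m}\rangle-\langle\psi|X|\psi\rangle\big|^2\le\frac{128\,e\,m}{s}.$$

Some $s=O(m(d+\varepsilon^{-2}))$ therefore gives error at most $\varepsilon/2$ with probability at least $0.99$.

The total factor divided out is $|\eta|^{4m}$. The number $|\eta|^2\ge1/4$ is the probability of finding $Ub$ in the state $r$. A further $O(m^2/\varepsilon^2)$ runs determine it to relative error $\varepsilon/(20m)$ with probability at least $0.99$. Using this estimate changes the answer by less than $\varepsilon/2$. The overall success probability exceeds $2/3$, and the total cost is $O(m^2(d+\varepsilon^{-2}))$. ∎

**Data availability.** This work is analytical. No experiments or simulations were performed.
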